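# Optimal space-time-robustness trade-offs for set reconciliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two subsets of a universe of size $U$ that differ in at most $D$ keys can be reconciled from sketches of $O(D\log U)$ bits. We determine the cost of an insertion into such a sketch when decoding may fail with probability at most $2^{-r}$. For $U\ge D^{1+\Omega(1)}$, our upper and lower bounds match up to constant factors for every sketch size and every $r$, including zero error. The lower bound covers all history-independent sketches, linear or not. The optimal insertion time initially grows like $\sqrt{r/\log D}$, and it is attained within a factor $1+\varepsilon$ of the minimum space. For polynomial universes, a non-uniform version has this space, constant insertion time, linear expected decoding time and failure probability $2^{-D^{1-\delta}}$, for any constant $\delta>0$.

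## 1 Introduction

In *set reconciliation*, sets $S$ and $T$ from a universe of size $U=2^w$ are compressed separately into sketches. Whenever $|S\triangle T|\le D$, the two sketches alone should reveal $S\triangle T$. This takes about $\mathrm{OPT}=\log\binom UD$ bits at the least.

A sketch is usually maintained while its set changes, so it sees many more insertions than decodings. It may also be compared with every other sketch in a large collection, so each comparison must fail with very small probability. This paper determines how far these two demands can be met together.

### 1.1 Prior work

Exact solutions use characteristic polynomials [MTZ03] or BCH codes [DORS08], and spend $\Theta(D)$ field operations per insertion. Expander codes give faster insertions with $O(Dw^2)$ bits [CR19]. Insertions can also be accelerated by buffering [BPS15], in which case the memory contents depend on the order of the updates.

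Probabilistic solutions mostly build on Invertible Bloom Lookup Tables (IBLTs) [EG11, GM11, HPW23, FLOS24]. Our starting point is the main theorem of Belazzougui, Kucherov and Walzer [BKW24], who back up an IBLT with a BCH *stash*. For $r=O(\min\{w,D/w^2\})$, they obtain failure probability $2^{-\Omega(r)}$ with about $1.222\,Dw$ bits and $O(D)$ expected decoding time. An insertion takes $O(r)$ field operations, or $O(rw)$ time.

Three recent papers reduce the space. The XYZ-Sketch [X+26] approaches $Dw$ bits. The Stuffed IBLT of Klausen, Pagh and Walzer [KPW26] has $(1+\varepsilon)\mathrm{OPT}$ bits, insertion time $O(c)$ and failure probability $O(D^{-c})$. It handles multisets and needs no idealised hash functions. Its authors prove that the linear dependence on $c$ is optimal within a class of peeling-based sketches, and suggest that this reflects a more general barrier. Liu, Xu, Yang and Zhou [LXYZ26] reach $\mathrm{OPT}+O(D)+rw^{O(1)}$ bits with insertion time $w^{O(1)}$.

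### 1.2 Our contribution: overview

Consider sketches of $O(n)$ words, $n\ge D$, with failure probability $2^{-r}$, where $2\le r\le\infty$. Put $r_{\max}=\min\{Dw,\ D^2\log(4n/D)\}$ and $\bar r=\min\{r,r_{\max}\}$. For $U\ge D^{1+\Omega(1)}$, we show that the optimal insertion time of a history-independent sketch is $\Theta(\tau)$, where

$$
\tau=1+\min\left\{\sqrt{\frac{\bar r}{\log(4n^2/\bar r)}},\ \ \frac{w}{\log(4nw/\bar r)}\right\}.\tag{1}
$$

Theorem 11 is the upper bound and Theorem 15 is the lower bound.

For example, let $n=D$ and $w\le D^{1/3}$. Then $\tau$ grows like $\sqrt{r/\log D}$ until it reaches $w/\log D$. It stays at that order up to $r=D^{1-\delta}$, and then rises to $w$, which suffices for zero error.

| Method | Size in bits | Insertion | Decoding | Failure |
|---|---|---|---|---|
| Expander code [CR19] | $O(Dw^2)$ | $O(w)$ | $O(Dw)$ | $0$ |
| [BKW24], $r=O(\min\{w,D/w^2\})$ | $\approx1.222\,Dw$ | $O(rw)$ | $O(D)$ | $2^{-\Omega(r)}$ |
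| [KPW26] | $(1+\varepsilon)\mathrm{OPT}$ | $O(c)$ | $O(cD)$ | $O(D^{-c})$ |
| [LXYZ26] | $\mathrm{OPT}+O(D)+rw^{O(1)}$ | $w^{O(1)}$ | $De^{O(\log^2w)}$ | $2^{-r}$ |
| Theorem 12, $r=O(D/w^2)$ | $(1+\varepsilon)\mathrm{OPT}$ | $O(\tau)$ | $O(D\min\{\tau,\lceil r/w\rceil\})$ | $2^{-r}$ |
| Theorem 13, any $r$ | $(1+\varepsilon)\mathrm{OPT}+O(r)$ | $O(\tau)$ | $D^{1+\eta}w^{O(1)}$ | $2^{-r}$ |
| Theorem 11, $r=\infty$ | $O(Dw)$ | $O(\min\{D,w\})$ | $D^{1+\eta}w^{O(1)}$ | $0$ |
| Theorem 14, $U=D^{O(1)}$ | $(1+\varepsilon)\mathrm{OPT}$ | $O(1)$ | $O(D)$ | $2^{-D^{1-\delta}}$ |

*Table 1. Here $n=D$, and $\varepsilon,\eta,\delta>0$ are arbitrary constants. Decoding times are expected.*

In the range of [BKW24], and under the same hashing assumption, we reduce the insertion time from $O(rw)$ to $O(1+\sqrt{r/\log D})$. The space drops to $(1+\varepsilon)\mathrm{OPT}$ and decoding remains linear. Failure probability $D^{-c}$ costs time $O(\sqrt c)$, so the lower bound of [KPW26] does not extend to all linear sketches. For larger $r$ we also use non-explicit hash functions, as specified in Section 2.

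The square root has a simple source. An IBLT with $t$ hash functions leaves $t$ or more keys undecoded with probability roughly $D^{-t^2}$, and a stash for $t$ keys costs only $O(t)$ per insertion. The second term of (1) takes over when an expander becomes a cheaper stash than an algebraic code.

Section 2 fixes the model. Sections 3–5 develop the components, and Section 6 combines them. Section 7 accounts for the storage of hash functions. Section 8 proves the lower bound.

## 2 Set reconciliation with linear sketches

**Model.** The universe is $\mathcal U=\{0,1\}^w$ with $w\ge2$, and logarithms are binary. We use a word RAM with $\Theta(w)$-bit words, multiplication and division. Primes and codes that depend only on the parameters are precomputed. Failure probabilities refer to an arbitrary fixed pair $S,T$ with $|S\triangle T|\le D$. Update times, for insertions and deletions, are worst-case. Decoding times are expected.

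Our sketches are linear, so subtraction yields the sketch of $z=1_S-1_T\in\{-1,0,1\}^{\mathcal U}$. We recover $z$, which also tells $S\setminus T$ from $T\setminus S$. We write $|z|$ for the number of nonzero entries. Sparse vectors are kept as lists, and equal keys are merged by hashing in expected linear time. A vector in $\mathbb F_3^{O(w)}$ is kept as two bit strings, so that addition takes constant time.

**Hash functions.** As in [BKW24], a hash function returns $O(w)$ bits in constant time and its storage is not charged, except in Section 7. Hash functions are fully random unless we call them *fixed*. A fixed function is chosen once and works for all inputs. We prove its existence by the probabilistic method. Lemma 9 and Theorem 13 also use a random permutation of $\mathcal U$ that can be evaluated and inverted in constant time.

**Cascades.** A sketch will consist of several components, all storing $z$, with independent hash functions. The decoder keeps an estimate $\hat z\in\{-1,0,1\}^{\mathcal U}$, initially zero. For each component in turn, it subtracts $\hat z$, decodes the residual $z-\hat z$ and corrects $\hat z$. The residual is independent of that component's hash functions. Its entries lie in $[-2,2]$, so its support is the same modulo any odd prime. We call $|z-\hat z|$ the number of *errors*.

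**Codes.** We need the following form of linear-time encodable codes.

**Lemma 1** ([Spi96, GI05]). *For every $\varepsilon>0$ there is $\alpha\in(0,1)$ with the following property. For any $\ell\ge1$, a string of $b=O(w)$ bits can be encoded in time $O(\ell)$ as $\ell$ pieces of at most $(1+\varepsilon)b/\ell+1$ bits each. The string can be recovered in polynomial time if at most $\alpha\ell$ pieces are wrong.*

The cited binary codes have rate arbitrarily close to 1 and encoding circuits of linear size. Padding and juxtaposing a constant number of codewords gives every large length $\ell$, and bounded lengths need no coding. Running the circuit bitwise on words gives the lemma.

## 3 Tail bounds for IBLTs with many hash functions

We give two tables. A cell of the *wide* table can hold a whole key. A cell of the *narrow* table holds only a piece of a key, so that more hash functions cost no more space. Fix a constant $\eta\in(0,1]$.

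**Theorem 2.** *Let $1\le s\le d\le q\le U$ and $t\ge1$ be integers, and let $\Lambda=t\log(2q/s)$. There are two $\mathbb F_3$-linear sketches with update time $O(t)$:*

- *The wide table has $O(tqw)$ bits and decoding time $O(tq+t^2d)$. It outputs $O(d)$ keys and does not depend on $s$.*
- *The narrow table requires $\Lambda=O(w)$. It has $O(qw)$ bits and decoding time $q^{1+\eta}w^{O(1)}$.*

*Both satisfy (i) and (ii), where $\hat z$ denotes the output.*

*(i) If $|z|\le d$, then $\Pr[\,|z-\hat z|\ge s\,]\le2^{-s\Lambda}$.*

*(ii) If $s=d$ and $\Lambda\ge\log(2U/d)$, the hash functions can be fixed so that $\hat z=z$ whenever $|z|\le d$.*

*(iii) Exact recovery as in (ii) is also possible with $O(d\log(2U/d))$ bits, update time $O(\log(2U/d))$ and decoding time $d^{1+\eta}w^{O(1)}$.*

### 3.1 The tables and their decoder

Take $\alpha$ from Lemma 1 with $\varepsilon=1$. Let $\xi\le1/6$ be a small absolute constant, determined in Section 3.6. Put $\theta=\alpha\xi/8$ and $\kappa=\theta/16$. Let $c\ge\max\{2^{1+4/\kappa},160/\kappa\}$ be a sufficiently large even integer constant.

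A table $A$ has $k$ rows of $Q$ cells, where $Q$ is $cq$ rounded up to a power of two. In row $i$, a key $x$ has a position $h_i(x)$ and a *label* $\lambda_i(x)$. The label is a bit string, viewed as a vector over $\mathbb F_3$. The table stores

$$A[i,j]=\sum_{x:\,h_i(x)=j}z_x\lambda_i(x).$$

Each label starts with a 1 and ends with a random *hashsum* $g_i(x)$ of $\lceil8w/k\rceil+2$ bits.

**Wide table.** Here $k=ct$, the $h_i$ are fully random, and the middle of each label is $x$.

**Narrow table.** The rows form $m$ blocks of $\ell$ rows, where

$$m=c\left\lceil\frac{\Lambda}{\eta\log 2q}\right\rceil,\qquad \ell=\lceil ct/m\rceil,\qquad k=m\ell .$$

Since $t\le\Lambda\le t\log2q$, we have $ct\le k=O(t)=O(w)$.

Let $N$ be $cq^{1+\eta}$ rounded up to a power of two. In block $j$, a key has a random *name* $\nu_j(x)\in[N]$. For a row $i$ of this block, $h_i(x)=h_i'(\nu_j(x))$ with $h'_i$ fully random.

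Let $H$ be a $\Delta$-regular graph on the blocks whose nontrivial eigenvalues have absolute value at most $\xi\Delta$. For a suitable constant $\Delta$, such graphs can be constructed for all large even $m$ [Alo21]. Using Lemma 1, we encode $x$ as $k$ *key pieces*, one per row. For each block $j$, we also encode the names of $x$ in the $\Delta$ neighbouring blocks as $\ell$ *link pieces*, one per row of block $j$. The middle of a label consists of its key piece and its link piece.

As $m\log N=O(\Lambda+\log2q)=O(w)$, a label has $O(w/k)$ bits. Both tables therefore have the claimed size and update time.

**Decoding.** A pair $(x,a)$ with $a=\pm1$ *agrees* in row $i$ if $A[i,h_i(x)]=a\lambda_i(x)$. It *matches* if it agrees in at least $(1-\theta)k$ rows. Labels are nonzero, so a key matches with at most one sign. In rounds $\rho=0,\dots,\lfloor\log d\rfloor$, the decoder does the following.

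1. If more than $kd/2^\rho$ cells are nonzero, it stops.
2. It finds all matching pairs.
3. It subtracts them from $A$ and adds them to $\hat z$.

### 3.2 Proof outline

Section 3.3 shows that few keys from outside the input ever match. Section 3.4 bounds the collisions within a set of keys, strongly enough for a union bound that includes those outside keys. Section 3.5 shows that each round then halves the number of errors, until fewer than $s$ remain. Section 3.6 implements step 2, and Section 3.7 completes the proof.

### 3.3 Bounding foreign keys

Fix a set $X$ of exactly $d$ keys that contains the support of $z$. Let $F$ be the set of keys outside $X$ that match in some round. The next lemma plays the role of the guessing game in [BKW24].

**Lemma 3.** *For every integer $f\ge0$, $\Pr[|F|>f]\le2^{-(f+1)w}$.*

*Proof.* Condition on all positions and names. A key whose hashsums are independent of the current table matches with probability at most

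$$2\cdot2^k\cdot2^{-(8w/k+2)k/2}=2^{1-4w}.$$

If $|F|>f$, list the first $f+1$ keys $x_1,\dots,x_{f+1}$ of $F$ together with the rounds $\rho_1\le\dots\le\rho_{f+1}$ in which they first match. There are at most $2^{2w(f+1)}$ possible lists.

For a fixed list, consider a modified decoder that ignores keys outside $X$, except that it considers $x_j$ from round $\rho_j$ on. Its table at the start of round $\rho_j$ does not depend on the hashsums of $x_j,\dots,x_{f+1}$. Revealing the hashsums in order shows that, with probability at most $2^{(1-4w)(f+1)}$, every $x_j$ matches in round $\rho_j$ of the modified run.

For the true list, the two runs coincide up to the start of round $\rho_{f+1}$, so this event occurs. A union bound over the lists finishes the proof. ∎

### 3.4 Bounding collisions

The *deficiency* $\operatorname{def}(Z)$ of a set of keys is $k|Z|$ minus the number of cells used by $Z$. It cannot decrease when keys are added. For $1\le y\le2d$, let

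$$E(y)=\tfrac\kappa4\min\{k\log(Q/y),\ m\log(N/y)\},$$

omitting the second term for the wide table.

**Lemma 4.** *If $Z$ is a fixed set of $y\le2d$ keys, then $\Pr[\operatorname{def}(Z)>\kappa ky]\le2\cdot2^{-yE(y)}$.*

*Proof.* Reveal the $my$ names one at a time. Each repeats an earlier name of its block with conditional probability at most $y/N$. Then reveal the at most $ky$ positions of the distinct names. Each repeats an earlier position of its row with conditional probability at most $y/Q$. The deficiency is $\ell$ times the number of name repeats, plus the number of position repeats.

More than $\kappa ky/2$ position repeats occur with probability at most

$$2^{ky}(y/Q)^{\kappa ky/2}\le(y/Q)^{\kappa ky/4},$$

because $Q/y\ge2^{4/\kappa}$. Likewise, more than $\kappa my/2$ name repeats occur with probability at most $(y/N)^{\kappa my/4}$. In the wide table only position repeats arise. ∎

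The function $yE(y)$ is increasing on $[1,2d]$. We have $k,m\ge c$, $k\ge ct$, $\kappa c/4\ge40$ and $\log(N/y)\ge\eta\log2q$. These give

$$E(y)\ge40\log\frac{4d}y,\qquad E(s)\ge E(2s)\ge40\Lambda,\qquad E(y)\ge E(2d)+40\log\frac{2d}y.\tag{2}$$

### 3.5 Rounds of the decoder

Call $V\subseteq\mathcal U$ *$s$-good* if $\operatorname{def}(Z)\le\kappa k\max\{|Z|,s\}$ for all $Z\subseteq V$ with $|Z|\le2d$. The following is the usual analysis of decoding on expanders [SS96, IR08], with slack for small sets.

**Lemma 5.** *If $X\cup F$ is $s$-good, the decoder ends with fewer than $s$ errors.*

*Proof.* Suppose a round starts with a residual whose support $Y$ satisfies $|Y|\le y$, where $s\le y\le d$. We show that it ends with at most $y/2$ errors.

There are at most $2\operatorname{def}(Y)\le2\kappa ky$ pairs of a key in $Y$ and a row in which it shares its cell with another key of $Y$. So at most $2\kappa y/\theta=y/8$ keys of $Y$ share more than $\theta k$ cells. All other keys of $Y$ match with the right sign and are removed.

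A matching key outside $Y$ has at least $k/2$ of its cells among those used by $Y$. If there were more than $y/4$ such keys, we could choose a set $Y'$ of $\lfloor y/4\rfloor+1\le y$ of them. Then $\operatorname{def}(Y\cup Y')>ky/8>2\kappa ky$, contradicting goodness. Thus at most $y/8+y/4$ errors remain.

By induction, at most $\max\{d/2^\rho,s/2\}$ errors remain after $\rho$ rounds. If step 1 stops the decoder, there are more than $d/2^\rho$ errors, and hence at most $s/2$. Otherwise the decoder runs until $d/2^\rho<1$. ∎

### 3.6 Finding the matching pairs

Joining pieces of a key through links along an expander is due to Gilbert, Li, Porat and Strauss [GLPS14] and to Larsen, Nelson, Nguyen and Thorup [LNNT16]. We use the clustering theorem of the latter.

Write $\operatorname{vol}$ for the sum of degrees and $e(\cdot,\cdot)$ for the number of edges between two sets. A vertex set $W$ is an *$\epsilon$-spectral cluster* if at most $\epsilon\operatorname{vol}W$ edges leave it, and every partition $W=W_1\cup W_2$ satisfies

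$$e(W_1,W_2)\ge\frac{\operatorname{vol}W_1\operatorname{vol}W_2}{\operatorname{vol}W}-\epsilon\operatorname{vol}W.$$

By [LNNT16, Theorem 1], given a graph and $\epsilon\le1/2000000$, one can find disjoint vertex sets in polynomial time such that every $\epsilon$-spectral cluster $W$ satisfies $\operatorname{vol}(W\triangle W')\le2250003\,\epsilon\operatorname{vol}W$ for one of these sets $W'$.

**Lemma 6.** *The decoder can be implemented within the bounds of Theorem 2.*

*Proof.* In the wide table, maintain a list of the nonzero cells. Each cell spells out at most one candidate pair, which is tested in time $O(k)$. A matching pair is recorded only at its first agreeing cell. Round $\rho$ takes time $O(k^2d/2^\rho)$ and finds at most $2d/2^\rho$ pairs. The initial scan takes time $O(kQ)$.

In the narrow table, treat each sign $a$ separately by reading $aA$. For every block $j$ and name $\nu$, decode the link pieces at the positions $h_i'(\nu)$ of that block. This yields at most one *claimed* name for each neighbour of $j$. Form a graph $G$ on $[m]\times[N]$ by joining two vertices if each claims the other. Its degrees are at most $\Delta$.

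Suppose $(x,a)$ matches. Let $B_0$ be the set of blocks in which it disagrees in more than $\alpha\ell$ rows. Then $|B_0|\le\xi m/8$. For $j\notin B_0$, the vertex $(j,\nu_j(x))$ claims the correct names.

We first find a large set of such blocks with small diameter. By the eigenvalue bound, $e_H(B,\bar B)\ge\Delta|B|/4$ whenever $|B|\le2m/3$. Among these sets, choose $B\supseteq B_0$ minimising $\Phi(B)=e_H(B,\bar B)-\Delta|B|/8$. Then

$$\Delta|B|/8\le\Phi(B)\le\Phi(B_0)\le\Delta|B_0|,$$

so $|B|\le\xi m$. Put $J=\bar B$. For $Y\subseteq J$ with $|Y|\le m/2$, the inequality $\Phi(B\cup Y)\ge\Phi(B)$ gives $e_H(Y,J\setminus Y)\ge\Delta|Y|/8$. Balls in $H[J]$ therefore grow by a factor $9/8$ until they exceed size $m/2$. Hence $H[J]$ has diameter at most $2\lceil\log_{9/8}m\rceil$.

The set $W=\{(j,\nu_j(x)):j\in J\}$ induces a copy of $H[J]$ in $G$. Let $G'$ be the subgraph of $G$ induced by the ball of radius $2\lceil\log_{9/8}m\rceil$ around a vertex of $W$. It contains $W$ and has $m^{O(1)}$ vertices.

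Since $e_H(J,B)\le\xi\Delta m$, at most $\xi\Delta m$ edges of $G'$ leave $W$, and $\operatorname{vol}W\ge(1-2\xi)\Delta m$. For any partition of $W$, the expander mixing lemma gives $e(W_1,W_2)\ge\Delta|W_1||W_2|/m-\xi\Delta m$. As $\operatorname{vol}W_i\le\Delta|W_i|$, the set $W$ is an $O(\xi)$-spectral cluster of $G'$, with an absolute implied constant.

Clustering $G'$ thus returns a set $W'$ with $\operatorname{vol}(W\triangle W')=O(\xi)\Delta m$. Remove from $W'$ the vertices of degree below $\Delta/2$. At most $2\xi m$ vertices of $W$ have such a degree, so now $|W\triangle W'|=O(\xi)m$.

In each block, pick a name from $W'$, or any name if there is none, and read its key pieces. At most $O(\xi)k+\theta k$ pieces differ from those of $x$. We fix $\xi$ so small that the clustering theorem applies and this number is at most $\alpha k$. Lemma 1 then returns $x$.

Run this procedure from every vertex of $G$ and for every returned set, and test each candidate directly. This finds exactly the matching pairs in time $Nw^{O(1)}$. There are at most $w+1$ rounds. ∎

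### 3.7 Proof of Theorem 2

(i) Let $R=s\Lambda\ge1$ and $f=\lfloor(R+1)/w\rfloor$. By Lemma 3, $|F|\le f$ except with probability $2^{-R-1}$.

The number of sets of size $y\le2d$ with at most $f$ keys outside $X$ is at most

$$(U+1)^f(2ed/y)^y\le2^{4R}(4d/y)^{2y}.$$

For $s\le y\le2d$, (2) and monotonicity give $yE(y)\ge20R+20y\log(4d/y)$. By Lemma 4, the probability that one of these sets has size $y\ge s$ and deficiency above $\kappa ky$ is at most $\sum_{y\ge1}2\cdot2^{-16R-18y}\le2^{-R-1}$.

Outside these two events, $X\cup F$ is $s$-good, because smaller subsets can be extended within it to size $s$. Lemma 5 applies.

(ii) By (2), $E(y)\ge40\log(4U/y)$. We have $\sum_y(eU/y)^y\cdot2\cdot(4U/y)^{-40y}<1$, summing over $1\le y\le\min\{2d,U\}$. So some choice of hash functions makes all of $\mathcal U$ $1$-good. Apply Lemma 5 with $1$ in place of $s$.

(iii) Take $s=d=q$ and $t=\lceil\log(2U/d)\rceil$. If $U\ge d^{1+\eta}$, the narrow table suffices. Otherwise take the wide table, replace every label by a single 1, and find matches by testing all $U$ keys. The proof of (ii) used only that labels are nonzero. ∎

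## 4 Recovering most keys in nearly optimal space

Theorem 2 loses a constant factor in space. We therefore precede it with a component that leaves only $\zeta D$ errors. Algebraic cells holding several keys also appear in [X+26]. Storing part of a key implicitly in its position is the quotienting used in [KPW26], and Feistel permutations serve this purpose in [ANS10].

In this section $\varepsilon,\zeta,\gamma\in(0,1)$ are constants, $D$ is large and $U\ge D^{1+\gamma}$.

**The dense table.** Let $\mu\ge1/\varepsilon$ and $M\ge2\mu$ be constants, with $M$ a power of two. Let $B$ be the power of two with $\mu\le D/B<2\mu$, and let $C=\lceil(1+\varepsilon)D/B\rceil$. There are $B$ buckets of $M$ slots each.

An *item* has a sign $a$, a slot $(i,j)\in[B]\times[M]$ and a value $v$ of $b$ bits. Each slot stores the sum of its signs modulo 3. Each bucket stores the sums $\sum avj^e$ over its items, for $0\le e<C$, modulo the least prime above $\max\{2^b,M\}$. This takes $(1+2\varepsilon)Db+O(D)$ bits and constant time per update.

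To read a bucket with at most $C$ nonzero slots, solve the Vandermonde system for their values. This takes constant time with precomputed inverses of $1,\dots,M$. Other buckets are skipped.

A bucket is *clean* if it has at most $C$ items, all in distinct slots. Clean buckets are read correctly. The *damage* is the sum of $\max\{\text{load},C\}$ over all unclean buckets. The number of missed or wrongly reported items is at most twice the damage. Adding or removing an item changes the damage by at most $C+1$.

**Lemma 7.** *Suppose there are at most $D$ items, and any two share a bucket with probability at most $1/B$ and a slot with probability at most $1/(BM)$. For suitable $\mu$ and $M$, the expected damage is at most $\zeta D$.*

*Proof.* With $y$ items and bucket loads $X_i$, the hypothesis gives $\mathbb E\sum_i(X_i-y/B)^2\le y$. If $X_i>C$, then $X_i-y/B$ is at least $\varepsilon\mu$ and at least $\varepsilon X_i/2$. Overloaded buckets therefore contribute at most $2D/(\varepsilon^2\mu)$ in expectation. The remaining unclean buckets contribute at most $C\cdot D^2/(2BM)\le C\mu D/M$. Choose first $\mu$ and then $M$ large. ∎

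**Lemma 8.** *Let $\Sigma\ge2$ be a power of two and $\chi=1+\log D/\log\Sigma$. There is a sketch of $(1+\varepsilon)\mathrm{OPT}$ bits with update time $O(\chi)$ and decoding time $O(\chi D)$. It outputs $O(D)$ keys and leaves at most $\zeta D$ errors, except with probability $\exp(-\Omega(D/(\chi\Sigma)))$.*

*Proof.* Cut the first $\log B$ bits of a key, and separately the next $\log M$ bits, into $O(\chi)$ characters of at most $\log\Sigma$ bits. For each character in turn, XOR into it a fresh random function of all other bits of the current string. This permutes $\mathcal U$ and can be inverted in time $O(\chi)$. The characters give a slot of a dense table. The remaining $b\le\log(U/D)$ bits give the value.

Consider two distinct keys at step $i$. If their current strings agree outside character $i$, their $i$th characters remain different. Otherwise these characters become independent and uniform. Character $i$ never changes again, so the hypothesis of Lemma 7 holds.

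Reveal the relevant function values step by step. Each value acts on a class of at most $\Sigma$ keys. Changing it, with all other function values held fixed, moves only that class. The corresponding increment of the Doob martingale of the damage is thus at most $2(C+1)$ times the class size. The squares of these bounds always sum to $O(\chi\Sigma D)$. By the Azuma–Hoeffding inequality, the damage exceeds $2\zeta D$ with probability $\exp(-\Omega(D/(\chi\Sigma)))$.

Finally, use $\mathrm{OPT}\ge D\log(U/D)=\omega(D)$ and rescale $\varepsilon$ and $\zeta$. ∎

Failure probabilities below $2^{-D}$ call for several dense tables.

**Lemma 9.** *For every finite $r\ge1$ there is a sketch of $(1+\varepsilon)\mathrm{OPT}+O(r)$ bits with update time $O(1+r/D)$ and decoding time $D^{1+\eta}w^{O(1)}$. It leaves at most $\zeta D$ errors, except with probability $2^{-r}$.*

*Proof.* Let $u$ be a large constant multiple of $\lceil r/D\rceil$. If $\lceil\log D\rceil+u\ge w$, use Theorem 2(iii). Otherwise apply a random permutation to the key, and split the result into an *identifier* of $\lceil\log D\rceil+u$ bits and a remainder.

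Store the signed sum of the identifiers' unit vectors by Theorem 2(iii), using $O(Du)$ bits. Encode the remainder as $u$ pieces by Lemma 1, now with $\alpha=\alpha(\varepsilon)$. Store the $i$th piece in the $i$th of $u$ dense tables, in a slot given by an independent random function of the identifier. Configure each table for expected damage $\zeta'D$, where $\zeta'=\alpha\zeta/6$. The total size is $(1+O(\varepsilon))D\log(U/D)+O(Du)$. For each recovered identifier, the decoder reads the pieces, decodes the remainder and inverts the permutation.

When the permutation is revealed key by key, each key repeats an earlier identifier with conditional probability at most $2^{-u}$. So at most $\zeta'D/(C+1)$ keys share an identifier, except with probability $2^{D-\Omega(uD)}$.

Given the permutation, the other keys have independent slots. By McDiarmid's inequality, they alone cause total damage at most $2\zeta'uD$, except with probability $2^{-\Omega(uD)}$. Keys with shared identifiers add at most $\zeta'uD$. By the choice of $u$, the two exceptional probabilities sum to at most $2^{-r}$.

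Thus at most $3\zeta'D/\alpha=\zeta D/2$ keys have more than $\alpha u$ pieces in unclean buckets. They include all keys with shared identifiers. Every other key is reported correctly, and each exceptional key accounts for at most one wrong output. Rescale $\varepsilon$. ∎

## 5 Set reconciliation with power sums

We recall two classical exact sketches [MTZ03, EG11]. Identify the keys with $1,\dots,U$, take a prime $2U<p<4U$, and let $P_j=\sum_xz_xx^j\bmod p$. The first $O(s)$ sums can be updated in time $O(s)$.

**Lemma 10.** *Let $|z|\le s\le U$.*

*(a) The sums $P_0,\dots,P_{2s-1}$ determine $z\bmod p$ in expected time $O(s^2w^2)$.*

*(b) If $z\in\{-1,0,1\}^{\mathcal U}$, the sums $P_0,\dots,P_s$ determine $z$ in expected time $(sw)^{O(1)}$.*

*Proof.* Part (a) is Reed–Solomon syndrome decoding, using the Berlekamp–Massey algorithm and randomised root finding.

For (b), Newton's identities give $\prod_x(1-xZ)^{z_x}\bmod Z^{s+1}$. The sum $P_0$ is the difference between the degrees of the numerator and the denominator. This yields upper bounds on the two degrees that sum to at most $s$. Padé approximation recovers the rational function, and root finding recovers $z$. ∎

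## 6 IBLT with an optimal stash

**The size of the stash.** Let $L(s)=\log(4n/s)$. The function $sL(s)$ is increasing on $(0,n]$. Define $s_1,s_2\in(0,D]$ by $s_1^2L(s_1)=\bar r$ and $s_2=\bar r/w$. Put

$$\sigma=\max\{s_1,s_2\},\qquad \tau_0=\frac{\bar r}{\sigma L(\sigma)}=\min\Big\{s_1,\frac w{L(s_2)}\Big\}.$$

With $y=n/s_1\ge1$, we have $4n^2/\bar r=4y^2/\log 4y\in[2y,2y^2]$. Hence $\log(4n^2/\bar r)=\Theta(L(s_1))$, and

$$\tau=\Theta(1+\tau_0),\qquad \tau_0\le\sigma,\qquad \tau_0L(\sigma)=\bar r/\sigma\le w.\tag{3}$$

If $r\ge r_{\max}$, then $\sigma=D$. Both logarithms in (1) are at least 1, so changing $n$, $D$ or $r$ by constant factors changes $\tau$ by a constant factor.

**The last two components.** Let $s=\lceil\sigma\rceil$. Suppose $s\le d\le q\le U$ and $\log(2q/s)=\Omega(L(s))$. The following two components remove up to $d$ errors.

- The *filter*, used when $r\le r_{\max}$, is a random table from Theorem 2 with $t=\lceil(r+3)/(s\log(2q/s))\rceil$. It leaves fewer than $s$ errors, except with probability $2^{-r-3}$. Since $sL(s)\ge\sigma L(\sigma)$, we have $t=O(\tau)$.
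- The *stash* removes up to $s$ errors with certainty. If $\sigma=s_1$ or $\sigma\le1$, then $s=O(\tau)$ and we use Lemma 10(a). Otherwise $\tau_0=w/L(\sigma)$ and $s\le2\sigma$. We then use a fixed table from Theorem 2(ii), with capacity $s$ and $t=\lceil(w+1)/\log(2q/s)\rceil=O(\tau)$.

Both tables have $\Lambda=O(w)$, by (3) and the choice of $t$. They may therefore be wide or narrow.

**Theorem 11.** *Let $D\le n\le U$ and $2\le r\le\infty$. There is a linear sketch of $O(n)$ words with failure probability at most $2^{-r}$, update time $O(\tau)$ and expected decoding time $n^{1+\eta}w^{O(1)}$.*

*Proof.* Use the filter and the stash with $d=D$, $q=n$ and narrow tables. Here $\log(2n/s)\ge L(s)/2$. If $r>r_{\max}$, then $s=D$ and the stash alone suffices. When the stash uses power sums, $s=O(w)$, so it is decoded in time $w^{O(1)}$. ∎

In the rest of this section $n=D$, the constants $\varepsilon,\gamma>0$ are arbitrary, $D$ is sufficiently large and $U\ge D^{1+\gamma}$.

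**Theorem 12.** *Let $2\le r=O(D/w^2)$. There is a linear sketch with*

- *at most $(1+\varepsilon)\mathrm{OPT}$ bits,*
- *update time $O(\tau)=O\big(1+\min\{\sqrt{r/\log D},\ w/\log(Dw/r)\}\big)$,*
- *failure probability at most $2^{-r}$,*
- *expected decoding time $O(D\min\{\tau,\lceil r/w\rceil\})$.*

*If $r=O(w^2/\log D)$, it uses only fully random hash functions.*

*Proof.* Note that $r\le r_{\max}$ and $w=O(\sqrt D)$. Let $d'=\lceil r\rceil+3$, so that $s\le d'$. The cascade has four components.

*First component.* Use Lemma 8 with $\Sigma=\Theta(\sqrt{D/r})=\Omega(w)$. Then $\chi=O(\log D/\log(D/r))=o(\Sigma)$. So $D/(\chi\Sigma)$ is both $\omega(r)$ and $\Omega(\sqrt D/\log D)$. At most $\zeta D$ errors remain, except with probability $\min\{2^{-r-3},1/D\}$.

We also have $\chi=O(\min\{\tau,\lceil r/w\rceil\})$. Indeed, $\chi=O(1)$ for $r\le D^{3/4}$. For larger $r$, both $\sqrt{r/\log D}$ and $r/w$ exceed $\log D$, and $w/\log(Dw/r)=\Omega(\log D/\log(D/r))$.

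*Second component.* Use a wide table with $d=q=\lceil\zeta D\rceil$ and $t=1$. It has $O(\zeta Dw)$ bits, which is at most $\varepsilon\,\mathrm{OPT}$ for small $\zeta$. Apply Theorem 2(i) with the thresholds $1$ and $d'$. No error remains except with probability $O(1/D)$. Fewer than $d'$ errors remain except with probability $2^{-r-3}$.

*Third and fourth components.* Use the filter and the stash, with wide tables. Put $K=D/s=\Omega(w^2)$, $d=d'$ and $q=\max\{d',\lceil sK^{1/4}\rceil\}$. Then $\log(2q/s)\ge L(s)/4$. As $\tau=O(w)=O(\sqrt K)$, these components occupy

$$O(\tau q)=O(wr+DK^{-1/4})=o(D)$$

words. Decoding a table takes time $O(\tau q+\tau^2r)=O(D)$. Decoding power sums takes time $O(\tau^2w^2)=O(rw^2)=O(D)$. Subtracting the estimate from these components takes time $O(D\tau)$.

This proves the decoding bound when $r/w>\tau$. Otherwise we add a checksum, as in [BKW24]. It is $\sum_xz_xg(x)\in\mathbb F_3^{d'}$ for a random function $g:\mathcal U\to\{0,1\}^{d'}$, and it costs $O(\lceil r/w\rceil)$ time per key. We stop after the second component if the estimate has the right checksum. A wrong estimate passes with probability at most $2^{-r-3}$. The last two components are now needed with probability $O(1/D)$, so the expected time is $O(D\lceil r/w\rceil)$.

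The four failure events have total probability below $2^{-r}$. Rescaling $\varepsilon$ gives the space bound.

Finally, suppose $r=O(w^2/\log D)$. Then $s_2=O(s_1)$, so $\sigma=O(s_1)$ and $\tau_0=\Omega(s_1)$. Hence $s=O(\tau)$, and the stash can use power sums. ∎

The last case of the theorem contains the whole range of $r$ treated in [BKW24]. If $U<D^{1+\gamma}$, enlarging the universe to size about $UD$ gives the same guarantees with $(1+\varepsilon)D\log U$ bits.

**Theorem 13.** *For every $2\le r\le\infty$, the guarantees of Theorem 11 for $n=D$ can be met with $(1+\varepsilon)\mathrm{OPT}+O(\min\{r,Dw\})$ bits.*

*Proof.* Suppose $r\le r_{\max}$. Use Lemma 9 with exponent $r+1$. Its update time is $O(\tau)$, because $\sigma L(\sigma)\le2D$ gives $r/D\le2\tau_0$. Follow it with the components of Theorem 11, with exponent $r+1$ and with both the capacity and $n$ equal to $\lceil\zeta D\rceil$. They take $O(\zeta Dw)\le\varepsilon\,\mathrm{OPT}$ bits for small $\zeta$. Rescale $\varepsilon$.

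If $r>r_{\max}=Dw$, Theorem 11 already suffices. In the remaining case, $r>r_{\max}=2D^2$ and $w>2D$, so $\tau=\Theta(D)$. Lemma 10(b) then gives zero error with $(D+1)(w+2)\le(1+\varepsilon)\mathrm{OPT}$ bits. ∎

## 7 Storing the hash functions

For polynomial universes, the hash functions fit into the sketch. We use the split-and-share method [DR09], as [KPW26] does, together with the following consequence of [CPT15]. For $U=D^{O(1)}$, $k\le D$ and constant $\beta>0$, there exists a $k$-wise independent family on $O(w)$-bit strings whose members are evaluated in constant time from $O(kD^\beta)$ words. This space includes a fixed table describing the family.

**Theorem 14.** *Let $\varepsilon,\gamma,\delta\in(0,1)$ be constants, let $D$ be large, and let $D^{1+\gamma}\le U\le D^{O(1)}$. There is a linear sketch with constant update time, expected decoding time $O(D)$ and failure probability at most $2^{-D^{1-\delta}}$. It takes $(1+\varepsilon)\mathrm{OPT}$ bits, including all hash functions and $o(D)$ words of non-uniform advice.*

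*Proof.* Let $G=\Theta(D^{\delta/2})$ be a power of two, and let $D'=\lceil(1+\varepsilon)D/G\rceil$. Take $k$ to be a large constant multiple of $D'$ and $\beta=\delta/4$. A member of the family then occupies $o(D)$ words.

Write a key as $(x_0,x_1)$, where $x_0$ has $\log G$ bits. Store $x_1$ in group $x_0\oplus h(x_1)$, with $h$ drawn from the family. The load $Y$ of a group is a sum of $k$-wise independent indicators, one for each value of $x_1$, and has mean at most $D/G$. For $j=\lfloor\varepsilon D/(2G)\rfloor$,

$$\Pr[Y\ge D']\le\mathbb E\tbinom Yj\Big/\tbinom{D'}j\le\Big(\frac{D/G}{D'-j}\Big)^j=2^{-\Omega(D')}.$$

Give each group the sketch of Theorem 12, with universe size $U/G$, capacity $D'$ and $r=2D^{1-\delta}$. Since $D'/r=D^{\Omega(1)}$, we have $\tau=O(1)$. The groups take $(1+O(\varepsilon))\mathrm{OPT}$ bits in total. They share their hash functions, which are independent of $h$.

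Encoding and decoding a group of load at most $D'$ evaluates the random functions at $O(D')$ points in the worst case. Replacing them by $k$-wise independent functions therefore leaves the distribution of that computation unchanged, even though the points are chosen adaptively.

Each event in the proof of Theorem 2(ii) involves only $O(s)\le k$ hash values. So the fixed functions of the stash can be chosen from the same family. A union bound over the groups and a rescaling of $\varepsilon$ finish the proof. ∎

## 8 A matching lower bound

A sketch is *history-independent* if, for every value of the random seed, its memory is a function $f(S)$ of the current set. Linear sketches have this property. We put no other restriction on $f$, on the update algorithm or on the decoder, and the seed is free.

The proof uses cell sampling, which goes back to Siegel [Sie04] and was applied to non-adaptive streaming algorithms in [LNN15]. Here the words changed by an update may depend on the current set. We handle this by following paths in the hypercube of all sets.

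**Theorem 15.** *Let $\gamma>0$ be a constant, $U\ge D^{1+\gamma}$, $n\ge D$ and $2\le r\le\infty$. In every history-independent sketch of $O(n)$ words with failure probability at most $2^{-r}$, some insertion changes $\Omega(\tau)$ words in expectation.*

*Proof.* After changing $n$ by a constant factor, we may assume that the memory has $n$ cells of $w$ bits. Suppose every insertion changes at most $t$ cells in expectation. We include the decoder's coins in the seed.

Let $x\notin S$. If $f(S)=f(S\cup\{x\})$, the decoder errs on $(S,S)$ or on $(S,S\cup\{x\})$. This has probability at most $1/2$, so $t\ge1/2$.

By (3), it remains to rule out $t\le\beta\tau_0$ for a small constant $\beta=\beta(\gamma)$. Assume this inequality. Then $\sigma$, $w$ and $\bar r$ are all at least $\tau_0\ge1/(2\beta)$. Put

$$\gamma'=\gamma/(1+\gamma),\qquad k=\lfloor\sigma\rfloor\le D,\qquad a=\lfloor\gamma'k/4\rfloor .$$

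Then $U/k\ge2^{\gamma'w}$, and $a\ge\gamma'\sigma/8\ge8t$ for small $\beta$.

*Fixing the seed.* Let $S$ be a uniform subset of $\mathcal U$, and obtain $T$ by toggling a uniform set of $k$ keys. Consider also the hypercube whose vertices are the subsets of $\mathcal U$ and whose edges toggle one key. By Markov's inequality, we can fix a seed with two properties:

- The decoder errs on $(S,T)$ with probability at most $2\cdot2^{-\bar r}$.
- An edge of the hypercube changes at most $2t$ cells on average.

*Sampling cells.* At least half of the edges change at most $4t$ cells. A uniform set of $a$ cells contains a given set of at most $4t$ cells with probability at least $(a/(2n))^{4t}$. So there is a set $I$ of $a$ cells such that at least a fraction

$$p=\tfrac12\big(a/(2n)\big)^{4t}$$

of the edges change only cells of $I$. By (3), $\log(8/p)=O(tL(\sigma))=O(\beta\bar r/\sigma)=O(\beta w)$, with constants depending only on $\gamma$. For small $\beta$ this gives

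$$\frac{pU}{8k}\ge2^{\gamma'w/2}\qquad\text{and}\qquad(p/8)^{k+1}\ge2^{-\bar r/2}.\tag{4}$$

*Following paths.* Keep only the edges that change nothing outside $I$. There are at least $pU2^U/2$ of them. Repeatedly delete vertices of degree below $pU/4$. At most $pU2^U/4$ edges are lost, so at least a fraction $p/2$ of all vertices survives.

From a surviving set $S$, at least $(pU/4-k)^k\ge(pU/8)^k$ paths in the remaining graph toggle $k$ distinct keys. They have at least $Z=(pU/8)^k/k!$ distinct endpoints $T$. By (4), $Z\ge2^{\gamma'wk/2}\ge2\cdot2^{aw}$.

For each endpoint, $f(T)$ equals $f(S)$ outside $I$. Hence $f(T)$ takes at most $2^{aw}$ values. For each value, the decoder is correct on at most one pair $(S,T)$. It therefore errs for at least $Z/2\ge\frac12(p/8)^k\binom Uk$ choices of $T$.

By (4), the overall error probability is at least

$$\frac p2\cdot\frac12\Big(\frac p8\Big)^k\ge2^{-\bar r/2}>2\cdot2^{-\bar r},$$

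contradicting the choice of the seed. ∎

In particular, a history-independent sketch of $O(D)$ words with constant insertion time cannot have failure probability $2^{-D^{1-o(1)}}$. So $\delta$ in Theorem 14 cannot be replaced by $o(1)$.

## 9 Concluding remarks

Theorem 15 is false without history independence. One can keep $2D$ power sums and two buffers of $D$ updates each. While one buffer fills, each insertion folds the other buffer into two of the sums. This has zero error and changes $O(1)$ words per insertion, although it reads many more. We do not determine the best running time of history-dependent structures.

Two questions about our constructions remain open. First, the fixed hash functions describe unbalanced lossless expanders, and we only prove that they exist. An explicit construction with the same evaluation time would make the results for large $r$ uniform. Second, decoding takes $O(D)$ time in Theorem 12 when $r=O(\log U)$, and in Theorem 14. We do not know whether linear decoding time is compatible with optimal insertion time for all parameters.

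## References

- [Alo21] N. Alon. Explicit expanders of every degree and size. *Combinatorica*, 2021.
- [ANS10] Y. Arbitman, M. Naor, G. Segev. Backyard cuckoo hashing: constant worst-case operations with a succinct representation. FOCS 2010.
- [BKW24] D. Belazzougui, G. Kucherov, S. Walzer. Better space-time-robustness trade-offs for set reconciliation. ICALP 2024. arXiv:2404.09607.
- [BPS15] N. Barkay, E. Porat, B. Shalem. Efficient sampling of non-strict turnstile data streams. *Theor. Comput. Sci.*, 2015.
- [CPT15] T. Christiani, R. Pagh, M. Thorup. From independence to expansion and back again. STOC 2015.
- [CR19] M. Cheraghchi, J. Ribeiro. Simple codes and sparse recovery with fast decoding. arXiv:1901.02852.
- [DORS08] Y. Dodis, R. Ostrovsky, L. Reyzin, A. Smith. Fuzzy extractors. *SIAM J. Comput.*, 2008.
- [DR09] M. Dietzfelbinger, M. Rink. Applications of a splitting trick. ICALP 2009.
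- [EG11] D. Eppstein, M. Goodrich. Straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters. *IEEE Trans. Knowl. Data Eng.*, 2011.
- [FLOS24] N. Fleischhacker, K. G. Larsen, M. Obremski, M. Simkin. Invertible Bloom lookup tables with less memory and randomness. ESA 2024.
- [GI05] V. Guruswami, P. Indyk. Linear-time encodable/decodable codes with near-optimal rate. *IEEE Trans. Inf. Theory*, 2005.
- [GLPS14] A. Gilbert, Y. Li, E. Porat, M. Strauss. For-all sparse recovery in near-optimal time. ICALP 2014.
- [GM11] M. Goodrich, M. Mitzenmacher. Invertible Bloom lookup tables. Allerton 2011.
- [HPW23] J. Bæk Tejs Houen, R. Pagh, S. Walzer. Simple set sketching. SOSA 2023.
- [IR08] P. Indyk, M. Ružić. Near-optimal sparse recovery in the $\ell_1$ norm. FOCS 2008.
- [KPW26] J. Klausen, R. Pagh, S. Walzer. Stuffed IBLTs: optimal linear multiset sketches. arXiv:2609.17487.
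- [LNN15] K. G. Larsen, J. Nelson, H. L. Nguyen. Time lower bounds for nonadaptive turnstile streaming algorithms. STOC 2015.
- [LNNT16] K. G. Larsen, J. Nelson, H. L. Nguyen, M. Thorup. Heavy hitters via cluster-preserving clustering. FOCS 2016. arXiv:1604.01357.
- [LXYZ26] T. Liu, R. Xu, T. Yang, K. Zhou. Linear set reconciliation with $O(d)$ additive redundancy. arXiv:2611.11409.
- [MTZ03] Y. Minsky, A. Trachtenberg, R. Zippel. Set reconciliation with nearly optimal communication complexity. *IEEE Trans. Inf. Theory*, 2003.
- [Sie04] A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM J. Comput.*, 2004.
- [Spi96] D. Spielman. Linear-time encodable and decodable error-correcting codes. *IEEE Trans. Inf. Theory*, 1996.
- [SS96] M. Sipser, D. Spielman. Expander codes. *IEEE Trans. Inf. Theory*, 1996.
- [X+26] R. Xu, K. Zhou, J. Xu, J. Guo, B. Xian, K. Yang, Y. Cui, T. Yang. Toward optimal time-space tradeoffs for set reconciliation. arXiv:2609.14442.
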